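\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}
\newcommand{\gD}{\Delta}

\begin{document}

\title{A short proof of the defining relations of fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Naoi's presentation of the fusion product of simple
$\mathfrak{sl}_{n+1}$-modules with highest weights proportional to one fundamental weight.
A right exact sequence modelled on the $Q$-system bounds the dimension of the presented module
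up to a subexponential factor, and this factor is removed by taking fusion powers.
The argument applies to arbitrary rectangular highest weights.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\fg=\fn_+\oplus\fh\oplus\fn_-$ is the Lie algebra $\mathfrak{sl}_{n+1}(\C)$, and
$\fg[t]=\fg\otimes\C[t]$. We write $\varpi_a$, $a\in I=\{1,\dots,n\}$, for the fundamental weights,
$\gD_+$ for the positive roots, and $(e_\ga,h_\ga,f_\ga)$ for an $\mathfrak{sl}_2$-triple attached to $\ga\in\gD_+$.
The fusion product $*$ of Feigin and Loktev \cite{FL} turns a tensor product of simple $\fg$-modules
$V(\gl)$ into a graded $\fg[t]$-module. Given $m\in I$ and a partition
$\bm{\ell}=(\ell_1\ge\dots\ge\ell_p)$, put
\[
 V_m(\bm{\ell})=V(\ell_1\varpi_m)*\dots*V(\ell_p\varpi_m),\qquad L_i=\sum_{j\ge i}\ell_j\quad(i\ge1).
\]
The purpose of this note is to give a short, self-contained proof of the following result of Naoi \cite{N15},
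which identifies $V_m(\bm{\ell})$ with one of the modules of Chari and Venkatesh \cite{CV}.

\begin{Main}
The $\fg[t]$-module $V_m(\bm{\ell})$ has a presentation with one generator $v$ and the following relations,
in which $h\in\fh$ and $\ga\in\gD_+$:
\begin{align}
 &\fn_+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s0}L_1\langle h,\varpi_m\rangle v\quad(s\ge0),\label{R1}\\
 &(f_\ga\otimes\C[t])v=0\quad\text{if }\langle h_\ga,\varpi_m\rangle=0,\label{R2}\\
 &f_\ga^{L_1+1}v=0\quad\text{if }\langle h_\ga,\varpi_m\rangle=1,\label{R3}\\
 &(e_\ga\otimes t)^sf_\ga^{r+s}v=0\quad\text{if }\langle h_\ga,\varpi_m\rangle=1,\ r,s\in\Z_{>0},\label{R4}\\
 &\hspace{90pt}\text{and } r+s\ge1+kr+L_{k+1}\text{ for some }k\in\Z_{>0}.\nonumber
\end{align}
\end{Main}

Before \cite{N15}, the theorem was known for $\mathfrak{sl}_2$ \cite{FF1,CV} and for two factors \cite{Fo}.
Two proofs of the general case are due to Naoi.
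The one in \cite{N15} uses the realization \cite{N12} of the fusion product inside an integrable module over the
affine Lie algebra and the character formula of \cite{LLM}, and computes annihilators along reduced words.
The one in \cite{N17} treats all Kirillov--Reshetikhin modules in all types. It uses the functional realization
of Feigin and Stoyanovsky \cite{FS}, in the spirit of Ardonne and Kedem \cite{AK}. That method bounds
multiplicities by fermionic sums, and one needs the fermionic formula \cite{KR,DK} to know that the bounds are attained.

The proof below uses neither affine Lie algebras nor fermionic sums. It needs only the PBW theorem, Weyl's
dimension formula and other textbook facts about $\fg$.
As in \cite{N17}, we let the fundamental weight vary from factor to factor, and consider a module $M(\xi)$ defined by
relations for each list $\xi$ of factors. The task is to show that the ratio $\kappa(\xi)$ of $\dim M(\xi)$ to the
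dimension of the tensor product is at most $1$. There are three observations.
\begin{itemize}
 \item If a factor is repeated, then $\kappa(\xi)$ is at most a weighted average of two other values of $\kappa$.
  This reduces the task of bounding $\kappa$ to lists without repetition.
 \item Lists without repetition are short, so for them a crude count of monomials is subexponential in the
  highest weight.
 \item Repeating the whole list $N$ times raises $\kappa$ at least to the $N$th power.
  Hence a subexponential bound forces $\kappa\le1$.
\end{itemize}

The first observation comes from an exact sequence (Proposition \ref{Prop}) with close antecedents.
For two factors it is the $Q$-system sequence of \cite[Section 5]{CV}, and for $\mathfrak{sl}_2$ such kernels were
studied by B.~Feigin and E.~Feigin \cite[Section 2]{FF2}. Our direct verification of it borrows from the functional
realization \cite{FS,AK} the idea of counting zeros and poles along a diagonal. The passage to $N$th powers is the
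familiar tensor power trick. What appears to be new is that this trick makes a crude estimate sufficient, so that no
basis or character has to be computed.

The motivation in \cite{N15} was a question of Fourier and Hernandez \cite{FH} on Schur positivity.
Its answer is read off from the theorem, because lowering the numbers $L_2,L_3,\dots$ only adds relations.

\begin{Cor}[\cite{N15}]
If $\bm{\ell}$ and $\bm{r}$ are partitions of the same integer and $\sum_{j\ge i}\ell_j\ge\sum_{j\ge i}r_j$
for all $i$, then $V_m(\bm{r})$ is a quotient of $V_m(\bm{\ell})$.
\end{Cor}

Section \ref{S2} sets up generating series, fusion products and the modules $M(\xi)$, and contains the easy
estimates. In Section \ref{S3} we deduce the theorem from the exact sequence and then establish the sequence.

\section{Preliminaries}\label{S2}

\subsection{Current algebra and generating series}

Let $\ga_a$ $(a\in I)$ be the simple roots in their usual order, with triples $(e_a,h_a,f_a)$.
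We put $\varpi_0=\varpi_{n+1}=0$, so that $\ga_a=2\varpi_a-\varpi_{a-1}-\varpi_{a+1}$.
The algebra $U(\fg[t])$ is graded by the degree in $t$.
A vector $u$ in a $\fg[t]$-module is called \emph{primitive of weight $\gl$} if
\[
 \fn_+[t]u=0,\qquad (h\otimes t^s)u=\delta_{s0}\langle h,\gl\rangle u\quad(h\in\fh,\ s\ge0).
\]
For $x\in\fg$ set
\[
 x(z)=x\otimes\frac1{z-t}=\sum_{k\ge0}(x\otimes t^k)z^{-k-1}.
\]
The coefficients of $x(z)$ commute with each other. On a finite-dimensional graded module, $x\otimes t^k$ acts by
zero for large $k$, so $x(z)$ acts as a Laurent polynomial.
For a series $F$, possibly in several variables, we write $F=O(z^{-k})$ if no power $z^j$ with $j<-k$ occurs in $F$.
Thus the notation bounds the order of the pole at $z=0$.

Part (ii) of the next lemma is a form of Garland's identity \cite{G}.

\begin{Lem}\label{Lem:sl2}
Let $u$ be primitive of weight $\gl$, let $\ga\in\gD_+$, and let $r>0$, $s\ge0$.

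{\normalfont(i)} $e_\ga f_\ga(z)^ru=r\big(\langle h_\ga,\gl\rangle z^{-1}+\partial_z\big)f_\ga(z)^{r-1}u$.

{\normalfont(ii)} $(e_\ga\otimes t)^sf_\ga^{r+s}u$ is a nonzero scalar times the coefficient of $z^{-r-s}$ in
$f_\ga(z)^ru$.
\end{Lem}

\begin{proof}
Put $F=f_\ga(z)$ and $k\in\{0,1\}$. The series $H=[e_\ga\otimes t^k,F]=h_\ga\otimes t^k/(z-t)$ satisfies
$[H,F]=2\partial_z(z^kF)$, which commutes with $F$. Hence
\[
 (e_\ga\otimes t^k)F^ru=rF^{r-1}Hu+r(r-1)F^{r-2}\,\partial_z(z^kF)\,u.
\]
For $k=0$ this is (i). For $k=1$ we have $Hu=0$, and the right side is $r(r-1+z\partial_z)F^{r-1}u$.
If $u_{r,s}$ denotes the coefficient in (ii), this says that $(e_\ga\otimes t)u_{r,s}=-r(s+1)u_{r-1,s+1}$.
Iterate, starting from $u_{r+s,0}=f_\ga^{r+s}u$.
\end{proof}

\subsection{Fusion product}

Let $M_1,\dots,M_p$ be finite-dimensional graded $\fg[t]$-modules generated by primitive vectors $v_i$ of weights
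$\gl_i$, and choose distinct $c_1,\dots,c_p\in\C$.
Let $x\otimes\phi(t)$ act on the $i$th factor of $T=M_1\otimes\dots\otimes M_p$ as $x\otimes\phi(t+c_i)$.
By the Chinese remainder theorem, the action of any element of $\fg[t]$ on a single factor is realized by an element of
$\fg[t]$ acting on $T$. So $T$ is generated by $u=v_1\otimes\dots\otimes v_p$.
Filter $T$ by the subspaces $U(\fg[t])^{\le k}u$. The associated graded module is the \emph{fusion product}
$M_1*\dots*M_p$ \cite{FL}. It has dimension $\prod_i\dim M_i$ and is generated by the image $\bar u$ of $u$.
Since $\fn_+[t]u=0$ and $\fh[t]u\subseteq\C u$, the vector $\bar u$ is primitive of weight $\sum_i\gl_i$.
All our statements hold for every choice of the $c_i$.

The following standard observation says that bounds on poles add under fusion.

\begin{Lem}\label{Lem:fusion}
Let $x\in\fg$, and let $\rho_1,\dots,\rho_p\colon\Z_{\ge0}\to\Z_{\ge0}$ be nondecreasing functions with
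$x(z)^rv_i=O(z^{-\rho_i(r)})$ for all $r$ and $i$. Then $x(z)^r\bar u=O(z^{-\sum_i\rho_i(r)})$ for all $r$.
\end{Lem}

\begin{proof}
The series $x(z)$ acts on the $i$th factor of $T$ as $x(z-c_i)$, expanded in $z^{-1}$. By the multinomial theorem,
$\prod_i(z-c_i)^{\rho_i(r)}\cdot x(z)^ru$ is therefore a polynomial in $z$.
Write $x(z)^r=\sum_sX_sz^{-s}$, where $X_s$ has degree $s-r$, and let $R=\sum_i\rho_i(r)$.
For $s>R$ the coefficient of $z^{R-s}$ in that polynomial is zero. This expresses $X_su$ as a linear combination of
$X_{s-1}u,\dots,X_{s-R}u$, so $X_s\bar u=0$.
\end{proof}

We regard $V(\gl)$ as a graded $\fg[t]$-module killed by $t\fg[t]$. Its highest weight vector $v_\gl$ satisfies
\begin{equation}\label{eq:simple}
 f_\ga(z)^rv_\gl=z^{-r}f_\ga^rv_\gl=O\big(z^{-\min(r,\langle h_\ga,\gl\rangle)}\big).
\end{equation}

\subsection{Presentation by simple roots}

A \emph{list} is a finite nonempty multiset $\xi$ of pairs of integers $(a,\ell)$ with $0\le a\le n+1$ and $\ell\ge0$.
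A pair is \emph{nontrivial} if $a\in I$ and $\ell>0$. Trivial pairs are allowed only for bookkeeping. Set
\[
 |\xi|=\sum_{(a,\ell)\in\xi}\ell,\qquad \gl_\xi=\sum_{(a,\ell)\in\xi}\ell\varpi_a,\qquad
 \rho^\xi_b(r)=\sum_{(a,\ell)\in\xi,\ a=b}\min(r,\ell)\quad(b\in I).
\]
Each $\rho_b^\xi$ is nondecreasing and concave.
Following \cite[Theorem B]{N17}, let $M(\xi)$ be the graded $\fg[t]$-module generated by a primitive vector $v$ of
weight $\gl_\xi$ subject to
\begin{equation}\label{eq:rel}
 f_b(z)^rv=O\big(z^{-\rho^\xi_b(r)}\big)\qquad(b\in I,\ r>0).
\end{equation}

\begin{Lem}\label{Lem:crude}
If $\xi$ has $q$ nontrivial pairs, counted with multiplicity, then $\dim M(\xi)\le(n^2|\xi|+1)^{n^2q}$.
\end{Lem}

\begin{proof}
The case $r=1$ of \eqref{eq:rel} gives $(f_b\otimes t^k)v=0$ for $k\ge\rho_b^\xi(1)$, and $\sum_b\rho_b^\xi(1)=q$.
Every positive root is a sum of distinct simple roots, so taking brackets gives $(f_\ga\otimes t^k)v=0$ for all
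$\ga\in\gD_+$ and $k\ge q$. By the PBW theorem, $M(\xi)$ is spanned by the ordered monomials in the
$f_\ga\otimes t^k$ with $k<q$, applied to $v$. There are at most $n^2q$ such variables.

For $r>\langle h_b,\gl_\xi\rangle$, the coefficient of $z^{-r}$ in \eqref{eq:rel} gives $f_b^rv=0$.
So all $e_b$ and $f_b$ act locally nilpotently, and the set of weights of $M(\xi)$ is stable under the Weyl group.
The weights therefore lie between $w_0\gl_\xi$ and $\gl_\xi$, where $w_0$ is the longest element.
Since $\varpi_a-w_0\varpi_a$ has height $a(n+1-a)\le n^2$, a monomial that does not kill $v$ has all its exponents
at most $n^2|\xi|$.
\end{proof}

Let $V(\xi)$ be the fusion product of the modules $V(\ell\varpi_a)$, $(a,\ell)\in\xi$, and put
\[
 d(\xi)=\dim V(\xi),\qquad \kappa(\xi)=\dim M(\xi)/d(\xi).
\]
By Lemma \ref{Lem:fusion} and \eqref{eq:simple}, $V(\xi)$ is a quotient of $M(\xi)$.
Let $N\xi$ be the union of $N$ copies of $\xi$. Lemma \ref{Lem:fusion} also shows that the fusion product of $N$
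copies of $M(\xi)$ is a quotient of $M(N\xi)$. Hence
\begin{equation}\label{eq:power}
 \kappa(\xi)^N\le\kappa(N\xi).
\end{equation}

\subsection{The $Q$-system}\label{SS:Q}

Suppose that a nontrivial pair $(a,\ell)$ occurs at least twice in $\xi$, say $\xi=\eta\cup\{(a,\ell),(a,\ell)\}$.
We then define
\[
 \xi'=\eta\cup\{(a,\ell-1),(a,\ell+1)\},\qquad \xi''=\eta\cup\{(a-1,\ell),(a+1,\ell)\}.
\]
With $a^*=n+1-a$, Weyl's formula reads
$\dim V(\ell\varpi_a)=\prod_{i=1}^{a}\prod_{j=1}^{a^*}\frac{\ell+i+j-1}{i+j-1}$. After cancellation it gives
\[
 \frac{d(\xi')}{d(\xi)}=\frac{\ell(\ell+a+a^*)}{(\ell+a)(\ell+a^*)},\qquad
 \frac{d(\xi'')}{d(\xi)}=\frac{aa^*}{(\ell+a)(\ell+a^*)}.
\]
Adding, we recover the numerical form of the $Q$-system of \cite{KR}:
\begin{equation}\label{eq:Q}
 d(\xi)=d(\xi')+d(\xi'').
\end{equation}

\section{Main theorem and proof}\label{S3}

We prove the following statement, which is the type $A$ case of \cite[Theorem B]{N17}.

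\begin{Thm}\label{Thm}
For every list $\xi$, the surjection $M(\xi)\to V(\xi)$ is an isomorphism.
\end{Thm}

Let us first check that this contains the theorem of the introduction.
Let $M$ be the module defined by \eqref{R1}--\eqref{R4}, and let $\xi=\{(m,\ell_1),\dots,(m,\ell_p)\}$, so that
$V(\xi)=V_m(\bm{\ell})$. We claim that, given \eqref{R1}, the relations \eqref{R2}--\eqref{R4} are equivalent to
\begin{equation}\label{eq:allroots}
 f_\ga(z)^rv=O\big(z^{-\sum_i\min(r,\,\ell_i\langle h_\ga,\varpi_m\rangle)}\big)\qquad(\ga\in\gD_+,\ r>0).
\end{equation}
If $\langle h_\ga,\varpi_m\rangle=0$, this is \eqref{R2}. If $\langle h_\ga,\varpi_m\rangle=1$, note that
$\sum_i\min(r,\ell_i)=\min_{k\ge0}(kr+L_{k+1})$. By Lemma \ref{Lem:sl2}(ii), \eqref{eq:allroots} then says that
$(e_\ga\otimes t)^sf_\ga^{r+s}v=0$ whenever $r>0$, $s\ge0$ and $r+s\ge1+kr+L_{k+1}$ for some $k\ge0$.
The conditions with $k=0$ amount to \eqref{R3}. Those with $k>0$ force $s>0$ and are \eqref{R4}.
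This proves the claim.

The relations \eqref{eq:allroots} include \eqref{eq:rel}, and they hold in $V(\xi)$ by Lemma \ref{Lem:fusion} and
\eqref{eq:simple}. So the surjection in Theorem \ref{Thm} factors as
$M(\xi)\twoheadrightarrow M\twoheadrightarrow V_m(\bm{\ell})$, and Theorem \ref{Thm} gives $M\cong V_m(\bm{\ell})$.

\begin{Prop}\label{Prop}
For $\xi,\xi',\xi''$ as in Subsection \ref{SS:Q}, there is an exact sequence of $\fg[t]$-modules
\[
 M(\xi'')\longrightarrow M(\xi)\longrightarrow M(\xi')\longrightarrow0.
\]
\end{Prop}

We postpone the proof of the proposition and show how it implies Theorem \ref{Thm}.

\begin{proof}[Proof of Theorem \ref{Thm}]
We must show that $\kappa(\xi)\le1$. Put $L=|\xi|$, and consider the finitely many lists $\zeta$ that have
$|\zeta|=L$ and as many pairs as $\xi$. Choose one for which $\kappa(\zeta)$ is maximal and, subject to this,
$\sum_{(a,\ell)\in\zeta}(a^2+\ell^2)$ is maximal.

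Suppose that $\zeta$ repeats a nontrivial pair. Then $\zeta'$ and $\zeta''$ are among the lists considered, and their
sums of squares exceed that of $\zeta$ by $2$. So $\kappa(\zeta')$ and $\kappa(\zeta'')$ are less than $\kappa(\zeta)$.
Proposition \ref{Prop} and \eqref{eq:Q} now give the contradiction
\[
 \dim M(\zeta)\le\kappa(\zeta')d(\zeta')+\kappa(\zeta'')d(\zeta'')<\kappa(\zeta)d(\zeta)=\dim M(\zeta).
\]

Thus the nontrivial pairs of $\zeta$ are distinct. Distinct positive integers with sum at most $L$ number at most
$\sqrt{2L}$, so $\zeta$ has at most $n\sqrt{2L}$ nontrivial pairs. By Lemma \ref{Lem:crude},
\[
 \kappa(\xi)\le\kappa(\zeta)\le\dim M(\zeta)\le(n^2L+1)^{n^3\sqrt{2L}}.
\]
This bound holds for every list. Applying it to $N\xi$ and using \eqref{eq:power}, we get
\[
 \kappa(\xi)\le\kappa(N\xi)^{1/N}\le(n^2NL+1)^{n^3\sqrt{2L/N}}.
\]
The right side tends to $1$ as $N\to\infty$.
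\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
We work in $M(\xi)$, where all our series are Laurent polynomials by Lemma \ref{Lem:crude}.
Write $\rho_b=\rho_b^\xi$ and $R=\rho_a(\ell)$, and let $w$ be the coefficient of $z^{-R}$ in $f_a(z)^\ell v$.
Since $(a,\ell)$ occurs twice in $\xi$, we have $\rho_a(j)\le R-2$ for $j<\ell$. Thus
\begin{equation}\label{eq:w}
 f_a(z)^\ell v=wz^{-R}+O(z^{-R+1}),\qquad f_a(z)^jv=O(z^{-R+2})\quad(0\le j<\ell).
\end{equation}
Passing from $\xi$ to $\xi'$ preserves $\gl_\xi$ and all the numbers $\rho_b(r)$ except $\rho_a(\ell)$, which drops
by $1$. Hence $M(\xi')=M(\xi)/U(\fg[t])w$, and it suffices to show that $w$ satisfies the defining relations of
$M(\xi'')$. The weight of $w$ is $\gl_\xi-\ell\ga_a=\gl_{\xi''}$, and
\[
 \rho_b^{\xi''}(r)=\begin{cases}
  \rho_b(r)&\text{if }|b-a|>1,\\
  \rho_b(r)+\min(r,\ell)&\text{if }|b-a|=1,\\
  \rho_a(r)-2\min(r,\ell)&\text{if }b=a.
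 \end{cases}
\]
For $|b-a|>1$ the relation \eqref{eq:rel} passes from $v$ to $w$, since $f_b(y)$ commutes with $f_a(z)$.
Three verifications remain.

\smallskip\noindent\emph{Step 1: $w$ is primitive.}
For $h\in\fh$ and $s>0$ we have $[h\otimes t^s,f_a(z)]=-\langle h,\ga_a\rangle\big(z^sf_a(z)-P(z)\big)$, where
$P(z)=\sum_{k<s}(f_a\otimes t^k)z^{s-k-1}$ is a polynomial in $z$. So, by \eqref{eq:w},
\[
 (h\otimes t^s)f_a(z)^\ell v=-\ell\langle h,\ga_a\rangle\big(z^sf_a(z)^\ell v-P(z)f_a(z)^{\ell-1}v\big)=O(z^{-R+1}).
\]
Likewise $e_af_a(z)^\ell v=O(z^{-R+1})$ by Lemma \ref{Lem:sl2}(i) and \eqref{eq:w}, and $e_bf_a(z)^\ell v=0$ for
$b\ne a$. Hence $w$ is killed by $t\fh[t]$ and by all the $e_b$. These generate a Lie algebra containing $\fn_+[t]$.

\smallskip\noindent\emph{Step 2: the relation for $b=a\pm1$.}
Put $A=f_a(z)$ and $B=f_b(y)$. We must show that both $y^\ell B^rw$ and $y^rB^rw$ are $O(y^{-\rho_b(r)})$. Let
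\[
 \tilde A=f_a\otimes\frac{y-t}{z-t}=f_a+(y-z)A,\qquad \tilde B=f_b\otimes\frac{z-t}{y-t}=f_b+(z-y)B.
\]
Note that $\tilde A$ is polynomial in $y$ and $\tilde B$ is polynomial in $z$.
The element $g=[f_b,f_a]$ commutes with $f_a$ and $f_b$, and $[B,\tilde A]=g(z)$, $[A,\tilde B]=-g(y)$.
The usual reordering formula for a Heisenberg algebra gives, with $\gamma_j=j!\binom rj\binom\ell j$,
\begin{align}
 B^r\tilde A^\ell v&=\sum_{j}\gamma_j\,g(z)^j\tilde A^{\ell-j}B^{r-j}v,\label{eq:H1}\\
 A^\ell\tilde B^rv&=\sum_{j}\gamma_j\,(-g(y))^j\tilde B^{r-j}A^{\ell-j}v.\label{eq:H2}
\end{align}

The right side of \eqref{eq:H1} is $O(y^{-\rho_b(r)})$ by \eqref{eq:rel}. Expanding $\tilde A^\ell$ binomially and
using \eqref{eq:w}, we see that the coefficient of $z^{-R}$ on the left side is $y^\ell B^rw$.
This proves the first bound.

The left side of \eqref{eq:H2} is $O(y^{-\rho_b(r)})$, by \eqref{eq:rel} and the binomial expansion of $\tilde B^r$.
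By \eqref{eq:w}, only $j=0$ contributes to the coefficient of $z^{-R}$ on the right side, and this coefficient is
$(f_b-yB)^rw$. So $(f_b-yB)^rw=O(y^{-\rho_b(r)})$ for all $r\ge0$. The second bound follows by expanding
$(yB)^r=\big(f_b-(f_b-yB)\big)^r$.

\smallskip\noindent\emph{Step 3: the relation for $b=a$.}
Write $f=f_a$ and $\sigma=\rho_a^{\xi''}$, so that $\sigma$ is concave and $\rho_a(k)=\sigma(k)+2\min(k,\ell)$.
Fix $r>0$ and an integer $D>R+\sigma(r)$, and put $S=r+\ell$.
For $0\le k\le S$, let $H_k(y,z)$ be the homogeneous component of degree $-D$ in $y,z$ of $f(y)^kf(z)^{S-k}v$.
It suffices to prove $H_r=0$: the coefficient of $y^{R-D}z^{-R}$ in $H_r$ is the coefficient of $y^{R-D}$ in
$f(y)^rw$, and $R-D$ is an arbitrary integer below $-\sigma(r)$.
Since $H_{S-k}(y,z)=H_k(z,y)$, it is enough to show that $H_k=0$ for $0\le k\le\min(r,\ell)$.
We use induction on $k$.

Expanding $f(y)^j=\big(f(z)+(f(y)-f(z))\big)^j$ gives $H_j=\sum_{i=0}^S\binom jiG_i$, where $G_i$ is the component of
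degree $-D$ of $(f(y)-f(z))^if(z)^{S-i}v$. The Laurent polynomial $G_i$ is divisible by $(y-z)^i$.
So, modulo $(y-z)^{2k}$, the function $j\mapsto H_j$ is a polynomial in $j$ of degree less than $2k$.
By induction and symmetry it vanishes at the $2k$ values of $j$ with $j<k$ or $j>S-k$.
Therefore $H_k$ is divisible by $(y-z)^{2k}$. (For $k=0$ this statement is empty.)

On the other hand, $f(y)$ and $f(z)$ commute, so \eqref{eq:rel} shows that
$y^{\rho_a(k)}z^{\rho_a(S-k)}H_k$ is a homogeneous polynomial in $y,z$.
Both $r$ and $\ell$ lie between $k$ and $S-k$. By concavity of $\sigma$, the degree of this polynomial is
\begin{align*}
 \sigma(k)+\sigma(S-k)+2k+2\ell-D&\le\sigma(r)+\sigma(\ell)+2k+2\ell-D\\
 &=\sigma(r)+R-D+2k<2k.
\end{align*}
A polynomial of degree less than $2k$ that is divisible by $(y-z)^{2k}$ is zero. Hence $H_k=0$.
\end{proof}

\begin{Rem}
By Theorem \ref{Thm} and \eqref{eq:Q}, the first map in Proposition \ref{Prop} is injective.
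If every pair in $\xi$ has $\ell=1$, Lemma \ref{Lem:sl2}(ii) shows that \eqref{eq:rel} reduces to
$f_b^{\langle h_b,\gl_\xi\rangle+1}v=0$, so that $M(\xi)$ is a local Weyl module.
The argument above thus also reproves the dimension formula of Chari and Loktev \cite{CL}.
\end{Rem}

\end{document}
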